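\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathcal P}
\newcommand{\sd}{\check{\sigma}}
\newcommand{\xg}{X_{\Gamma}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Resolution by Nash blowups depends on the characteristic}
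\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that whether iterated normalized Nash blowups resolve a toric variety depends on the characteristic, and that the dependence can be prescribed. Let $S$ be a finite set of primes, or the complement of such a set among all characteristics. In every dimension at least four we construct a toric variety, smooth outside one non-normal point, that is resolved by one normalized Nash blowup in the characteristics in $S$ and by no number of them in the others. We also construct a normal toric variety with a valuation that is uniformized exactly in the characteristics in $S$.
\end{abstract}

\maketitle

\section*{Introduction}

The Nash blowup of a variety is the closure of the graph of its Gauss map. Semple and Nash asked whether repeating this operation removes all singularities \cite{Se,No}. When each blowup is followed by normalization, Spivakovsky gave an affirmative answer for complex surfaces \cite{Sp}. Since the process involves no choices and makes sense over any field, it is a natural candidate for resolution in prime characteristic. Duarte and N\'u\~nez-Betancourt showed that, in that setting too, it never leaves a singular normal variety unchanged \cite{DN}.

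The resolution theorems obtained in this direction come from a comparison with characteristic zero. Duarte, Jeffries, and N\'u\~nez-Betancourt described the Nash blowup of any toric variety, normal or not, in characteristic $p$. They proved that for normal toric surfaces the resulting fan is independent of $p$, so that Gonz\'alez-Sprinberg's theorem \cite{GS} holds over every algebraically closed field \cite{DJN}. The same strategy works for $2$-generic determinantal varieties \cite{DDR} and for cones over certain smooth polytopes \cite{CDLL2}.

In general the fan does vary with $p$. A threefold in \cite[Section 3]{DJN} needs one step in characteristic zero and two steps in characteristic two. The study of this dependence led Castillo, Duarte, Leyton-\'Alvarez, and Liendo to discover, in each characteristic, a toric fourfold that is never resolved \cite{CDLL1}; see \cite{Du} for the history and \cite{LPR} for a further example. This leaves the question of whether the \emph{outcome} of the process on a given toric variety depends on the characteristic and, if so, which sets of characteristics occur.

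Let $\PP$ consist of $0$ and the prime numbers. We call $S\subseteq\PP$ \emph{constructible} if $S$ or $\PP\setminus S$ is a finite set of primes. Our first theorem says that every such set occurs.

\begin{theoremx}[{Theorem \ref{global}}]\label{A}
Let $d\geq4$ and let $S\subseteq\PP$ be constructible. There is a semigroup $\Gamma\subseteq\N^d$ with finite complement whose toric variety $\xg$ has the following properties in characteristic $p$.
\begin{enumerate}
\item If $p\in S$, the normalized Nash blowup of $\xg$ is nonsingular.
\item If $p\notin S$, every iterated normalized Nash blowup of $\xg$ is singular.
\end{enumerate}
\end{theoremx}

Thus success in one characteristic implies nothing about any other given characteristic. For each prime $p$ there is a toric fourfold that is resolved in all characteristics but $p$, and another that is resolved only in characteristic $p$. The latter is resolved by a single Nash blowup without normalization, in contrast with Nobile's example \cite{No}, where characteristic $p$ is the obstacle. Among the sets that contain $0$, Theorem \ref{A} gives all the possibilities (Proposition \ref{spread}).

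The theorem is false for $d=2$, by \cite{GS,DJN}. For $d=3$ our construction shows that any general principle transferring resolution from one characteristic to another would already imply that all toric threefolds are resolved in the second one (Corollary \ref{three}).

The varieties in Theorem \ref{A} are smooth outside one point, where they are not normal. Our second theorem shows that normality does not remove the dependence from local uniformization.

\begin{theoremx}[{Theorem \ref{local}}]\label{B}
Let $S\subseteq\PP$ be constructible. There are a normal affine toric variety and a monomial valuation centered on it, given by the same combinatorial data in all characteristics, such that normalized Nash blowups uniformize the valuation if and only if the characteristic belongs to $S$.
\end{theoremx}

Both proofs use the description of \cite{DJN}, and both take the examples of \cite{CDLL1} as their source of infinite towers. The main new step is Theorem \ref{switch}, which produces a singularity whose normalized Nash blowup is smooth for $p\in S$ and contains arbitrarily prescribed toric singularities for $p\notin S$. The idea is to place generators divisible by $p$ below other generators. They determine the blowup in the other characteristics, while in characteristic $p$ they drop out and expose the generators above them. Theorem \ref{B} follows because the Nash tower of any affine toric variety, multiplied by a torus, is an open part of the tower of a normal one, in all characteristics at once (Theorem \ref{embed}).

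We fall short of a complete picture in three respects. We do not prove the global statement of Theorem \ref{A} for normal toric varieties. We do not know whether a nonconstructible set can occur. Nor do we decide whether all toric threefolds are resolved, for which there is extensive computational evidence \cite{At,CDLL3}.

\begin{convention}
The field $\K$ is algebraically closed of characteristic $p\in\PP$. We write $M\cong\Z^d$ and $N$ for dual lattices. A \emph{semigroup} is a finitely generated submonoid $\Gamma\subseteq M$ that generates $M$ as a group and spans a strongly convex cone $\sd\subseteq M_\R$. We set $\xg=\Spec\K[\Gamma]$, and $\sigma\subseteq N_\R$ is the cone dual to $\sd$. Closed cones are rational, polyhedral, and strongly convex.
\end{convention}

\section{Nash fans}

We begin with the combinatorial form of the Nash blowup. We state it in terms of bases of least weight, as is done in \cite{GM,GT,CDLL1}.

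\begin{definition}
A \emph{$p$-basis} of $\Gamma$ is a set $B$ of $d$ elements of $\Gamma$ whose images form a basis of $M\otimes\K$. We write $s(B)$ for the sum of its elements. For $v\in\sigma$, we call $\pr mv$ the \emph{weight} of $m\in M$. We say that $B$ is \emph{minimal at $v$} if $s(B)$ has least weight among the sums of all $p$-bases. Set
\[\sigma_B=\{v\in\sigma\mid B\text{ is minimal at }v\}.\]
The \emph{Nash fan} $\Sigma_p(\Gamma)$ is the normal fan of the polyhedron $\operatorname{Conv}\{s(B)\}+\sd$, where $B$ runs over the $p$-bases.
\end{definition}

Each $\sigma_B$ is a cone of $\Sigma_p(\Gamma)$, and every maximal cone has this form. If $G$ generates $\Gamma$, multilinearity of the determinant shows that for every $p$-basis $B$ there is a $p$-basis $B'\subseteq G$ with $s(B)\in s(B')+\Gamma$. Hence the monomials with exponents $s(B)$ generate the logarithmic Jacobian ideal modulo $p$ of \cite{DJN}, and minimality can be tested against the bases contained in $G$.

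\begin{theorem}[{\cite[Proposition 60]{GT} for $p=0$, \cite[Theorem 1.9]{DJN} for $p>0$}]\label{nash}
The Nash blowup of $\xg$ is the blowup of the ideal generated by the monomials with exponents $s(B)$, where $B$ runs over the $p$-bases of $\Gamma$.
\end{theorem}

Consequently, the normalized Nash blowup is the toric variety of the fan $\Sigma_p(\Gamma)$. Before normalization, the chart corresponding to a maximal cone $\sigma_B$ is given by the semigroup generated by $\Gamma$ and all the differences $s(B')-s(B)$ \cite[Section 2.6]{GT}. We also use that normalized Nash blowups commute with products and with restriction to open subsets.

We say that $m\in\Gamma$ \emph{can replace} $b\in B$ if the coefficient of $b$ in the expansion of $m$ in the basis $B$ of $M\otimes\K$ is nonzero.

\begin{lemma}\label{test}
Let $B=\{b_1,\ldots,b_d\}$ be a $p$-basis of $\Gamma$ and let $v\in\sigma$.
\begin{enumerate}
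\item Let $G$ be any generating set of $\Gamma$. Then $B$ is minimal at $v$ if and only if $\pr{m-b}v\geq0$ whenever $m\in G$ can replace $b\in B$.
\item Fix a basis of $M$. Suppose that, for each $k$, every element of $\Gamma$ whose $k$-th coordinate is nonzero in $\K$ has weight at least $\pr{b_k}v$. Then $B$ is minimal at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the exchange criterion for a basis of least weight in a matroid; see \cite{Ox}. For (2), let $B'$ be a $p$-basis. Some term in the expansion of its determinant is nonzero in $\K$. We can therefore number its elements so that the $k$-th coordinate of $b'_k$ is nonzero in $\K$ for all $k$. Then $\pr{b'_k}v\geq\pr{b_k}v$, and we sum over $k$.
\end{proof}

Let $\Res(\Gamma)\subseteq\PP$ be the set of characteristics in which some iterated normalized Nash blowup of $\xg$ is nonsingular.

\begin{proposition}\label{spread}
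We have $\Sigma_p(\Gamma)=\Sigma_0(\Gamma)$ for all but finitely many $p$. If $0\in\Res(\Gamma)$, then $\PP\setminus\Res(\Gamma)$ is finite.
\end{proposition}
\begin{proof}
The two fans agree when $p$ divides none of the nonzero determinants formed from a fixed finite generating set. A resolution in characteristic zero involves finitely many semigroups, and we apply this to each of them.
\end{proof}

A \emph{$p$-chain} is an infinite sequence $\beta^0\supseteq\beta^1\supseteq\cdots$ of nonregular $d$-dimensional cones in $N_\R$ such that $\beta^{k+1}\in\Sigma_p(\check\beta^k\cap M)$ for all $k$. If a fan contains the first cone of a $p$-chain, its toric variety is never resolved in characteristic $p$.

\begin{theorem}[{\cite{CDLL1}}]\label{loop}
For every $p\in\PP$ there is a nonregular four-dimensional cone $\beta\subseteq\R^4$ such that, in characteristic $p$, the fan of some iterated normalized Nash blowup of the toric variety of $\beta$ contains a cone unimodularly equivalent to $\beta$.
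\end{theorem}

\begin{corollary}\label{chains}
Let $d\geq4$. There are finitely many sequences of cones in $\R^d$ such that, for each $p\in\PP$, one of them is a $p$-chain.
\end{corollary}
\begin{proof}
Multiplying by an orthant, we may assume $d=4$. Regular cones are not subdivided by the Nash blowup. Hence Theorem \ref{loop} gives a $p$-chain for each $p$, whose cones lie in finitely many unimodular equivalence classes. By Proposition \ref{spread}, the $0$-chain is a $p$-chain for all but finitely many $p$. We add one chain for each remaining prime.
\end{proof}

\section{Prescribing the characteristics in which Nash blowups resolve}

The goal of this section is the following theorem, from which Theorem \ref{A} follows at once.

\begin{theorem}\label{switch}
Let $d\geq3$, let $S\subseteq\PP$ be constructible, and let $\beta_1,\ldots,\beta_r\subseteq\R^d$ be $d$-dimensional cones. There is a semigroup $\Gamma\subseteq\N^d$ with finite complement such that:
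\begin{enumerate}
\item for $p\in S$, the fan $\Sigma_p(\Gamma)$ is regular;
\item for $p\notin S$, the fan $\Sigma_p(\Gamma)$ contains a unimodular image of each $\beta_j$, and these images do not depend on $p$.
\end{enumerate}
If $0\notin S$, we may also require that the Nash blowup of $\xg$, without normalization, be nonsingular for $p\in S$.
\end{theorem}

Here $\K[\Gamma]$ contains a power of the homogeneous maximal ideal of the polynomial ring $\K[\N^d]$. So $\xg$ is isomorphic to $\mathbb A^d$ away from the origin. The mechanism is already visible in the plane.

\begin{example}
Let $\Gamma\subseteq\N^2$ be generated by $(2,0)$, $(0,2)$, and all $(a,b)\in\N^2$ with $a+b\geq4$. If $p\neq2$, the maximal cones of $\Sigma_p(\Gamma)$ come from the bases
\[\{(1,3),(0,2)\},\qquad\{(2,0),(0,2)\},\qquad\{(2,0),(3,1)\}.\]
The middle cone is spanned by $(3,1)$ and $(1,3)$, so it is not regular. If $p=2$, the generators $(2,0)$ and $(0,2)$ belong to no basis. The maximal cones then come from $\{(5,0),(3,1)\}$ and $\{(0,5),(1,3)\}$, and they give the blowup of the origin of $\mathbb A^2$.
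\end{example}

We first encode the cones $\beta_j$ in a finite set of lattice points, in a way that works in every characteristic.

\begin{lemma}\label{encode}
Let $d\geq3$, let $0\neq\phi\in N$, and let $U\subseteq N_\R$ be a nonempty open cone. After replacing each $\beta_j$ by a unimodular image, we have $\beta_j\setminus\{0\}\subseteq U$, and there are a finite set $A\subseteq M$ and elements $a_1,\ldots,a_r\in A\cap\phi^\perp$ with the following properties.
\begin{enumerate}
\item If $v\in\beta_j$, then $\pr{a_j}v\leq\pr xv$ for all $x\in A$.
\item If $v\notin\beta_j$ and $p\in\PP$, there is $x\in A$ such that $\pr xv<\pr{a_j}v$ and $1+\pr x\phi$ is nonzero in $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $W=\phi^\perp\subseteq M_\R$ a Euclidean structure. Since $\dim W\geq2$ and the restriction $N_\R\to W^*$ is open, there are $v_1,\ldots,v_r\in U$ whose restrictions to $W$ are distinct and of norm one. Let $w_j$ be the unit vector of $W$ on which $v_j$ takes the value $-1$. Then $\pr{w_j}{v_j}<\pr{w_k}{v_j}$ for $k\neq j$. These inequalities survive rational approximation and a common rescaling, so we may assume $w_j\in W\cap M$. The open cones
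\[U_j=\{v\in U\mid \pr{w_j}v<\pr{w_k}v\text{ for all }k\neq j\}\]
are nonempty.

Every cone with nonempty interior contains a regular $d$-dimensional cone. Thus $U_j\cup\{0\}$ contains one. Applying the same fact to $\check\beta_j$ and dualizing, we see that $\beta_j$ is contained in one. We can therefore move $\beta_j$ into $U_j\cup\{0\}$ by a unimodular transformation.

Let $R_j\subseteq M$ be a finite set spanning $\check\beta_j$. For a positive integer $c$, set $a_j=cw_j$ and
\[A=\{a_j+i\rho\mid 1\leq j\leq r,\ \rho\in R_j,\ i=0,1,2\}.\]
On $\beta_j$, the points $a_j+i\rho$ have weight at least that of $a_j$. For large $c$, so do the points $a_k+i\rho$ with $k\neq j$, because $\pr{w_k-w_j}v$ has a positive minimum on the unit vectors $v$ of $\beta_j$. This gives (1).

If $v\notin\beta_j$, choose $\rho\in R_j$ with $\pr\rho v<0$. The integers $1+\pr\rho\phi$ and $1+2\pr\rho\phi$ are coprime, so one of them is nonzero in $\K$. Hence $a_j+\rho$ or $a_j+2\rho$ satisfies (2).
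\end{proof}

\begin{notation}\label{charts}
For the rest of this section, $M=\Z^d$ has standard basis $e_1,\ldots,e_d$, and $\sigma=\R^d_{\geq0}$. We write $|m|=m_1+\cdots+m_d$. The fan of the blowup of the origin has the maximal cones
\[C_i=\{v\in\sigma\mid v_i\leq v_k\text{ for all }k\}.\]
The dual of $C_i$ is spanned by the basis of $M$ formed by $e_i$ and the vectors $g_{ik}=e_k-e_i$, for $k\neq i$. In this basis,
\begin{equation}\label{coord}
m=|m|\,e_i+\sum_{k\neq i}m_k\,g_{ik}.
\end{equation}
When $v\in C_i$, we apply Lemma \ref{test}(2) with respect to this basis.
\end{notation}

To compute a Nash fan we use the following observation. Suppose that $\sigma$ is covered by finitely many $d$-dimensional cones, that each carries a $p$-basis minimal at all of its points, and that the sums of these bases are pairwise distinct. Then these cones are exactly the maximal cones of $\Sigma_p(\Gamma)$.

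\begin{proposition}\label{finite}
Theorem \ref{switch} holds when $S$ is a finite set of primes.
\end{proposition}
\begin{proof}
Let $n$ be the product of the primes in $S$. Apply Lemma \ref{encode} with $U$ the interior of $\sigma$ and $\pr m\phi=m_d-m_1$. The vectors
\[b_1=(1,\ldots,1),\qquad b_k=e_k\quad(2\leq k\leq d-1)\]
form a basis of $\phi^\perp\cap M$. Let $b=e_d+cb_1$, where $c\in\N$ is so large that $b+x-b_k\in\N^d$ for all $x\in A$ and all $k$. Note that $\pr b\phi=1$. Choose a positive multiple $L$ of $n$ such that
\begin{equation}\label{deep}
L\min_i v_i\geq n\pr{b+a_j}v\qquad\text{for all $j$ and all }v\in\beta_j.
\end{equation}
This is possible since $\beta_j\setminus\{0\}\subseteq U$. Let $\Gamma$ be generated by
\[nb_1,\ \ldots,\ nb_{d-1},\qquad n(b+x)\ \ (x\in A),\qquad\{m\in\N^d\mid |m|\geq L\}.\]

Suppose first that $p\notin S$, so that $n\neq0$ in $\K$. The set
\[B_j=\{nb_1,\ldots,nb_{d-1},n(b+a_j)\}\]
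has determinant $\pm n^d$, and so it is a $p$-basis. Let $v\in\beta_j$. By the choice of $c$, the last element of $B_j$ has the largest weight in $B_j$. By Lemma \ref{encode}(1) and \eqref{deep}, every generator outside $B_j$ has at least that weight. Hence $B_j$ is minimal at $v$. If $v\in\sigma\setminus\beta_j$, take $x$ as in Lemma \ref{encode}(2). Then $n(b+x)$ can replace $n(b+a_j)$ and has smaller weight. Therefore $\sigma_{B_j}=\beta_j$, and $\beta_j\in\Sigma_p(\Gamma)$.

Now suppose that $p\in S$. Every element of $\Gamma$ that is nonzero in $M\otimes\K$ satisfies $|m|\geq L$. Fix $i$ and consider
\[B=\{(L+1)e_i\}\cup\{Le_i+g_{ik}\mid k\neq i\}.\]
Since $p$ divides $L$, this set reduces modulo $p$ to the basis of Notation \ref{charts}. Let $v\in C_i$ and $m\in\Gamma$. If $|m|\neq0$ in $\K$, then $|m|\geq L+1$. If $m_k\neq0$ in $\K$, then $|m|\geq L$ and $m_k\geq1$. By \eqref{coord} and Lemma \ref{test}(2), $B$ is minimal at $v$. The $i$-th entry of $s(B)$ is its unique largest entry, so different indices $i$ give different sums. Thus the maximal cones of $\Sigma_p(\Gamma)$ are $C_1,\ldots,C_d$.

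Finally, $(L+1)e_i+g_{ik}\in\Gamma$ can replace both $(L+1)e_i$ and $Le_i+g_{ik}$. The semigroup of the $i$-th chart of the Nash blowup therefore contains all the $g_{ik}$ and $e_i$, and so it equals $\check C_i\cap M$. The Nash blowup of $\xg$ is thus the blowup of the origin of $\mathbb A^d$.
\end{proof}

For the complementary sets the roles are reversed. The lower generators must now produce a regular fan, and the cones $\beta_j$ are hidden above them.

\begin{proposition}\label{cofinite}
Theorem \ref{switch} holds when $T=\PP\setminus S$ is a finite set of primes.
\end{proposition}
\begin{proof}
If $T$ is empty, take $\Gamma=\N^d$. Otherwise let $\pi$ be the product of the primes in $T$. Apply Lemma \ref{encode} with $\pr m\phi=m_d$ and
\[U=\{v\mid 0<v_1<v_k\text{ for all }k>1,\text{ and }v_d<2v_1\}.\]
Fix $z\in\pi\N^d$ such that $z+A\subseteq\N^d$. On $\beta_j\setminus\{0\}$ we have $0<v_d-v_1<v_1$. By compactness, every sufficiently large integer $n$ satisfies
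\begin{equation}\label{room}
(n+1)(v_d-v_1)+\pr{z+a_j}v\leq\min\{2n(v_d-v_1),\ (n-1)v_1\}
\end{equation}
for all $j$ and all $v\in\beta_j$. Choose such an $n\geq3$ that is a power of $\pi$. Set
\[L=n^2,\qquad b=Le_1+(n+1)g_{1d}+z.\]
Let $\Gamma$ consist of $0$ and the elements of the following three sets:
\begin{itemize}
\item[(a)] $b+A$;
\item[(b)] the $m\in\N^d$ with $|m|\geq L$ and either $m_d\in\{0,n\}$ or $m_d\geq2n$;
\item[(c)] the $m\in\N^d$ with $|m|\geq L+n-1$.
\end{itemize}
The elements of (a) lie in $\N^d$ and satisfy $|m|\geq L$ and $m_d>n$. The sum of any two nonzero elements of $\Gamma$ lies in (c). Hence $\Gamma$ is a semigroup with finite complement in $\N^d$.

Suppose first that $p\in S$, so that $n$ and $L$ are nonzero in $\K$. We apply \eqref{coord} and Lemma \ref{test}(2) on each $C_i$. Since $L-1\geq2n$, the set
\[\{Le_d\}\cup\{Le_d+g_{dk}\mid k\neq d\}\]
lies in (b). It has determinant $\pm L$. All nonzero elements of $\Gamma$ have $|m|\geq L$, so it is minimal on $C_d$.

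Let $i<d$. The set $\{Le_i\}\cup\{Le_i+g_{ik}\mid k\neq i,d\}$ lies in (b). It is completed to a $p$-basis by either of the elements
\[f_i=Le_i+n\,g_{id},\qquad f_i'=(L+n-1)e_i+g_{id}\]
of $\Gamma$, with determinant $\pm Ln$ or $\pm L$, respectively. An element of $\Gamma$ with $m_d\neq0$ satisfies $m_d\geq n$ or lies in (c). On $C_i$, its weight is therefore at least that of $f_i$ or that of $f'_i$. Since
\[f'_i-f_i=(n-1)(e_i-g_{id})=(n-1)(2e_i-e_d),\]
the first basis is minimal on $C_i\cap\{v_d\leq2v_i\}$ and the second on $C_i\cap\{v_d\geq2v_i\}$. Both cones are regular. Indeed, their duals are spanned by the bases obtained from that of Notation \ref{charts} by changing $e_i$ to $e_i-g_{id}$, or $g_{id}$ to $g_{id}-e_i$.

We have covered $\sigma$ by $2d-1$ regular cones. For a basis used on $C_i$, the $i$-th entry of the sum is at least $dL-d-n+2>n$, and the other entries are at most $n$. Also $f_i\neq f'_i$. The $2d-1$ sums are thus distinct, and $\Sigma_p(\Gamma)$ is regular.

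Now suppose that $p\in T$, so that $n$, $L$, and $z$ vanish modulo $p$. Consider
\[B_j=\{(L+1)e_1,\ Le_1+g_{12},\ \ldots,\ Le_1+g_{1,d-1},\ b+a_j\}\subseteq\Gamma.\]
Its first $d-1$ elements reduce to a basis of the hyperplane $m_d=0$ of $M\otimes\K$, and the last has $m_d=1$ in $\K$. So $B_j$ is a $p$-basis.

Let $v\in\beta_j\subseteq C_1$. The first $d-1$ elements satisfy the condition of Lemma \ref{test}(2), exactly as in the proof of Proposition \ref{finite}. For the last one, let $m\in\Gamma$ have $m_d\neq0$ in $\K$. If $m$ lies in (a), then $\pr mv\geq\pr{b+a_j}v$ by Lemma \ref{encode}(1). If $m$ lies in (b), then $m_d\geq2n$ and
\[\pr mv\geq Lv_1+2n(v_d-v_1).\]
If $m$ lies in (c), then $\pr mv\geq Lv_1+(n-1)v_1$. In these two cases \eqref{room} gives $\pr mv\geq\pr{b+a_j}v$. Hence $B_j$ is minimal at $v$.

If $v\in\sigma\setminus\beta_j$, take $x$ as in Lemma \ref{encode}(2). The last entry of $b+x$ equals $1+\pr x\phi\neq0$ in $\K$. So $b+x$ can replace $b+a_j$, and it has smaller weight. We conclude that $\sigma_{B_j}=\beta_j$.
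\end{proof}

Propositions \ref{finite} and \ref{cofinite} prove Theorem \ref{switch}.

\begin{theorem}\label{global}
Let $d\geq4$ and let $S\subseteq\PP$ be constructible. There is a semigroup $\Gamma\subseteq\N^d$ with finite complement such that $\Res(\Gamma)=S$ and such that one normalized Nash blowup resolves $\xg$ for every $p\in S$. If $0\notin S$, the normalization is unnecessary.
\end{theorem}
\begin{proof}
Apply Theorem \ref{switch} to the first cones of the sequences in Corollary \ref{chains}. For $p\in S$ the Nash fan is regular. For $p\notin S$ it contains the first cone of a $p$-chain, so every later fan contains a nonregular cone.
\end{proof}

\begin{corollary}\label{three}
Let $p\neq q$ be two characteristics. The following are equivalent.
\begin{enumerate}
\item Every semigroup $\Gamma\subseteq\N^3$ with finite complement and $p\in\Res(\Gamma)$ also has $q\in\Res(\Gamma)$.
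\item Iterated normalized Nash blowups resolve every toric threefold in characteristic $q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\beta\subseteq\R^3$ be a three-dimensional cone. There is a constructible set $S$ containing $p$ but not $q$. Let $\Gamma$ be given by Theorem \ref{switch} for $S$ and $\beta$. By (1), $\xg$ is resolved in characteristic $q$, and hence so is the toric variety of $\beta$. The normalized Nash blowup of any toric threefold is covered by finitely many open subsets of varieties of this kind, which proves (2).
\end{proof}

\section{Normal toric varieties}

We now transport the previous examples to normal varieties. Saturating $\Gamma$ would destroy them. Instead we lift its generators over distinct vertices of a cube, so that saturation creates no new elements of small weight. Lifts of this kind are a familiar source of non-normal lattice polytopes; compare \cite[Chapter 2]{BG}.

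\begin{theorem}\label{embed}
For every semigroup $\Gamma\subseteq M$ there are a saturated semigroup $\widetilde\Gamma\subseteq\widetilde M$ and a split injection of dual lattices $\iota:N\to\widetilde N$ such that
\[\iota(\tau)\in\Sigma_p(\widetilde\Gamma)\qquad\text{for all }p\in\PP\text{ and all }\tau\in\Sigma_p(\Gamma).\]
Consequently, for every $p$ and every $k\geq1$, the $k$-th normalized Nash blowup of $X_{\widetilde\Gamma}$ contains as an open subset the product of a torus and the $k$-th normalized Nash blowup of $\xg$.
\end{theorem}
\begin{proof}
Let $G$ be a finite set of nonzero generators of $\Gamma$, and let $D=2\sum_{\gamma\in G}\gamma$. Then $D$ and all the $D-\gamma$, for $\gamma\in G$, lie in the interior of $\sd$. For $\ell$ large we can choose a surjection
\[\psi:\{0,1\}^\ell\longrightarrow\{(0,0)\}\cup(G\times\{0\})\cup\{(D,1),(D,-1)\}\subseteq M\oplus\Z\]
such that $\psi(c)$ is independent of $c_1$ and is zero when $c_2+\cdots+c_\ell\leq2$. Let $\epsilon_1,\ldots,\epsilon_\ell$ be the standard basis of $\Z^\ell$. In $\widetilde M=M\oplus\Z\oplus\Z^\ell\oplus\Z$, whose last coordinate we call the degree, consider
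\[x_c=(\psi(c),c,1)\quad(c\in\{0,1\}^\ell),\qquad y=(-D,1,\epsilon_1,2).\]
Let $\widetilde\Gamma$ be the set of lattice points in the cone spanned by these vectors. This cone is strongly convex since the degrees are positive, and the $x_c$ generate the group $\widetilde M$.

The only elements of degree one in $\widetilde\Gamma$ are the $x_c$. Indeed, such an element is a convex combination of the $x_c$ and $y/2$. Its projection to $[0,1]^\ell$ is a lattice point, hence a vertex $c$. Among the points being combined, only $x_c$ projects to that vertex.

Define
\[\iota(v)=(v,0,0,2\pr Dv).\]
Let $v\in\sigma$ and $\delta=\pr Dv\geq0$. The weights at $\iota(v)$ are as follows:
\begin{itemize}
\item $x_c$ has weight $2\delta$ if $\psi(c)=0$;
\item $x_c$ has weight $2\delta+\pr\gamma v\in[2\delta,3\delta]$ if $\psi(c)=(\gamma,0)$ with $\gamma\in G$;
\item $y$ and the remaining $x_c$ have weight $3\delta$.
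\end{itemize}
Each of these vectors has weight at least $3\delta/2$ times its degree. It follows that $\iota(v)$ is nonnegative on $\widetilde\Gamma$, and that every element of degree at least two has weight at least $3\delta$.

It suffices to treat a maximal cone $\tau=\sigma_B$ of $\Sigma_p(\Gamma)$, with $B\subseteq G$. For each $\gamma\in B$ choose a point $\tilde\gamma=x_c$ with $\psi(c)=(\gamma,0)$. Choose also points $x_+$ and $x_-$ among the $x_c$ with $\psi(c)=(D,1)$ and $\psi(c)=(D,-1)$, respectively. Then
\[\widetilde B=\{x_0,x_{\epsilon_1},\ldots,x_{\epsilon_\ell}\}\cup\{\tilde\gamma\mid\gamma\in B\}\cup\{x_+\}\]
is a $p$-basis of $\widetilde\Gamma$, because its first block is a basis of the summand $\Z^\ell\oplus\Z$. Let $\tilde\tau\in\Sigma_p(\widetilde\Gamma)$ be the cone on which $\widetilde B$ is minimal.

We first check that $\iota(\tau)\subseteq\tilde\tau$, using Lemma \ref{test}(1). Let $v\in\tau$. A point $x_c$ with $\psi(c)=0$ can replace only elements of the first block, and these have the least possible weight $2\delta$. A point with $\psi(c)=(\gamma',0)$ cannot replace $x_+$. It can replace $\tilde\gamma$ exactly when $\gamma'$ can replace $\gamma$ in $B$, and in that case $\pr{\gamma'}v\geq\pr\gamma v$. Every other nonzero element of $\widetilde\Gamma$ has weight at least $3\delta$, which is the largest weight in $\widetilde B$. Thus $\widetilde B$ is minimal at $\iota(v)$.

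Next, $x_{\epsilon_i+\epsilon_j}$ can replace $x_{\epsilon_j}$ for $i\neq j$, and both $x_-$ and $y$ can replace $x_+$. Hence the vectors
\[x_{\epsilon_i+\epsilon_j}-x_{\epsilon_j}=(0,0,\epsilon_i,0),\quad x_--x_+=(0,-2,*,0),\quad y-x_+=(-2D,0,*,1)\]
are nonnegative on $\tilde\tau$. Their common zero set in $\widetilde N_\R$ is $\iota(N_\R)$. So $\tilde\tau\cap\iota(N_\R)$ is a face of $\tilde\tau$, and it remains to show that this face is contained in $\iota(\tau)$.

Let $v\in N_\R$ satisfy $\iota(v)\in\tilde\tau$. Given $\gamma'\in G$, choose $c$ with $c_1=0$ and $\psi(c)=(\gamma',0)$. Since $x_{c+\epsilon_1}-x_c=x_{\epsilon_1}-x_0$, at least one of $x_c$ and $x_{c+\epsilon_1}$ can replace $x_0$. This gives $\pr{\gamma'}v\geq0$, and so $v\in\sigma$. Moreover, if $\gamma'$ can replace $\gamma\in B$, then $x_c$ can replace $\tilde\gamma$, which gives $\pr{\gamma'-\gamma}v\geq0$. By Lemma \ref{test}(1), $v\in\tau$.

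We have shown that $\iota(\Sigma_p(\Gamma))$ is a subfan of $\Sigma_p(\widetilde\Gamma)$. As $\iota$ is split, this is the last assertion for $k=1$. The case of larger $k$ follows by taking further normalized Nash blowups.
\end{proof}

A homomorphism from $\widetilde M$ to a totally ordered abelian group defines a monomial valuation of $\K(\widetilde M)$ for every $\K$. The value of a Laurent polynomial is the least value of its exponents. A valuation centered on a variety is \emph{uniformized} if its center on some iterated normalized Nash blowup is a nonsingular point.

\begin{theorem}\label{local}
Let $S\subseteq\PP$ be constructible. There are a saturated semigroup $\widetilde\Gamma\subseteq\widetilde M$ and a homomorphism from $\widetilde M$ to a totally ordered abelian group, nonnegative on $\widetilde\Gamma$, whose monomial valuation on $X_{\widetilde\Gamma}$ is uniformized in characteristic $p$ if and only if $p\in S$.
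\end{theorem}
\begin{proof}
Let $\Gamma\subseteq\N^4$ be the semigroup constructed in the proof of Theorem \ref{global}, and write $X_k$ for the $k$-th normalized Nash blowup of $\xg$. The construction provides sequences $(\beta_j^k)_{k\geq0}$, for $1\leq j\leq r$, with the following property. For each $p\notin S$, one of them is a $p$-chain whose first cone belongs to $\Sigma_p(\Gamma)$.

The increasing union $\bigcup_k(\check\beta_j^k\cap\Z^4)$ is a submonoid of $\Z^4$ with no nonzero invertible element. So there is a total group order $\prec_j$ on $\Z^4$ for which all its elements are nonnegative. Let $\nu_j$ be the associated monomial valuation. If $p\notin S$ and the $j$-th sequence is a $p$-chain, the center of $\nu_j$ on $X_k$ is the fixed point of the cone $\beta_j^{k-1}$ for every $k\geq1$. This point is singular.

Order $(\Z^4)^r$ lexicographically, using $\prec_j$ on the $j$-th factor. Let $\nu$ be the resulting valuation on $(\xg)^r=X_{\Gamma^r}$. Its center $\xi_k$ on $(X_k)^r$ is the product of the centers of the $\nu_j$. Hence $\xi_1$ is nonsingular if $p\in S$, and $\xi_k$ is singular for all $k\geq1$ if $p\notin S$.

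Apply Theorem \ref{embed} to $\Gamma^r$, and take the homomorphism $\widetilde M\to(\Z^4)^r$ dual to $\iota$. It maps $\widetilde\Gamma$ into $(\N^4)^r$, whose elements are nonnegative. On the $k$-th normalized Nash blowup of $X_{\widetilde\Gamma}$, the associated valuation has its center in the open subset $(X_k)^r\times\mathbb T$ given by that theorem, where $\mathbb T$ is a torus. This center is the generic point of $\{\xi_k\}\times\mathbb T$, so it is nonsingular exactly when $\xi_k$ is.
\end{proof}

\end{document}
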